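\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Os}{\mathcal{O}^{\star}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\F}{\mathbb{F}}

\title{Simpler FPT Algorithms for Deletion to Forest-like Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Feedback Vertex Set} asks for at most $k$ vertices whose removal turns a graph into a forest. Gowda, Lonkar, Panolan, Patel and Saurabh [ISAAC, 2020] extended the randomized $\Os(2.7^k)$ algorithm of Li and Nederlof to variants in which the removed set must be independent, or in which the remaining graph may have $\ell$ extra edges or one cycle per component. We give a short, self-contained proof of their results, with better bounds. Each problem reduces to a sum over three states per vertex whose edge matrix has rank two. Because of this, a single random two-way separation replaces three-way separators and fast matrix multiplication. We obtain the following randomized algorithms.
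\begin{enumerate}
\item \textsc{Independent Feedback Vertex Set} in time $\Os(2.7^k)$.
\item \textsc{Pseudoforest Deletion} in time $\Os(2.7^k)$, which answers a question of Gowda et al.
\item \textsc{Almost Forest Deletion} in time $\Os(\min\{2.7^k\cdot 2.14^\ell,\ 2.84^k\cdot 1.88^\ell,\ 3^k\cdot 1.74^\ell\})$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In \textsc{Feedback Vertex Set} (\textsc{FVS}) we must decide whether a graph has at most $k$ vertices that meet all of its cycles. Several standard techniques of parameterized algorithms were developed on this problem. Becker, Bar-Yehuda and Geiger~\cite{BBG} solved it in randomized time $\Os(4^k)$ by sampling vertices according to their degrees.\footnote{The $\Os$ notation suppresses factors polynomial in the input size.} The \emph{Cut \& Count} technique of Cygan et al.~\cite{CC} lowered this to $\Os(3^k)$. Li and Nederlof~\cite{LN} combined the two ideas. They reached $\Os(2.8446^k)$ in polynomial space, and $\Os(2.7^k)$ with the help of fast matrix multiplication. Gowda, Lonkar, Panolan, Patel and Saurabh~\cite{GLPPS} then carried this method over to the three variants considered here. Their bounds are still the ones quoted in the recent work of Saito and Tamura~\cite{ST}.

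A separate line of work starts from the recently announced subexponential algorithms for satisfiability~\cite{ETH1,ETH2}. Under a counting assumption of this kind, Kundu et al.~\cite{AfterETH} solve \textsc{FVS} itself in subexponential parameterized time. They name independent solutions, undeletable vertices and pseudoforests as extensions that need further ideas. Nothing below depends on that line of work.

\subsection{Problems, Results and Methods}

A graph is an \emph{$\ell$-forest} if removing at most $\ell$ edges makes it acyclic. It is a \emph{pseudoforest} if no component contains two cycles. Each of the following problems asks for a set $S$ of at most $k$ vertices of a graph $G$.
\begin{description}
\item[\textsc{Independent FVS}:] $S$ must be independent and $G-S$ must be a forest.
\item[\textsc{Almost Forest Deletion}:] $G-S$ must be an $\ell$-forest.
\item[\textsc{Pseudoforest Deletion}:] $G-S$ must be a pseudoforest.
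\end{description}
The first two have a common generalization, introduced in~\cite{GLPPS}.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textsc{Restricted Independent Almost Forest Deletion (RIAFD)}\\
\textbf{Input:} A graph $G=(V,E)$, a set $R\subseteq V$, and integers $k,\ell\ge 0$.\\
\textbf{Question:} Is there a \emph{solution}, that is, an independent set $S\subseteq V\setminus R$ with $|S|\le k$ such that $G-S$ is an $\ell$-forest?}}
\end{center}

\textsc{Independent FVS} is the case $R=\varnothing$, $\ell=0$. To encode \textsc{Almost Forest Deletion}, subdivide every edge and let $R$ consist of the new vertices. Every subset of $V\setminus R$ is then independent, and the extra subdivision vertices neither create nor destroy cycles.

We prove the four theorems of~\cite{GLPPS}, the last three in a stronger form.

\begin{theorem}\label{thm:tw}
Given a tree decomposition of width $\tw$, \textsc{RIAFD} and \textsc{Pseudoforest Deletion} have Monte Carlo algorithms with running time $\Os(3^{\tw})$.
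\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
\textsc{RIAFD} has Monte Carlo algorithms that use
\begin{enumerate}
\item $\Os(3^{k+\ell/2})\subseteq\Os(3^k\cdot 1.74^\ell)$ time and polynomial space;
\item $\Os(2.84^k\cdot 1.88^\ell)$ time and polynomial space;
\item $\Os(2.7^k\cdot 2.14^\ell)$ time and exponential space.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{GLPPS} has four bounds. Item~1 implies both their $\Os(3^k\cdot3^\ell)$ bound in polynomial space and their $\Os(3^k\cdot1.78^\ell)$ bound in exponential space. Item~2 implies their $\Os(2.85^k\cdot8.54^\ell)$ bound in polynomial space. Item~3 implies their $\Os(2.7^k\cdot36.61^\ell)$ bound.

\begin{corollary}
\textsc{Independent FVS} has Monte Carlo algorithms that use $\Os(2.84^k)$ time and polynomial space, or $\Os(2.7^k)$ time and exponential space.
\end{corollary}

\begin{theorem}\label{thm:pseudo}
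\textsc{Pseudoforest Deletion} has Monte Carlo algorithms that use $\Os(2.84^k)$ time and polynomial space, or $\Os(2.7^k)$ time and exponential space.
\end{theorem}

For this problem, \cite{GLPPS} gives $\Os(2.85^k)$ and asks whether $\Os(2.7^k)$ is possible.

We keep the two-case plan of~\cite{LN,GLPPS}.
\begin{description}
\item[Dense Case:] The degree sum of a solution is large. A vertex sampled with weight $\deg(v)-2$ is then likely to belong to it. This step and its degree count are taken from~\cite{GLPPS}.
\item[Sparse Case:] The degree sum is small. Iterative compression~\cite{RSV} supplies a solution $Z$ for a slightly smaller graph. As in~\cite{LN}, we cut the graph outside $Z$ into small pieces and assign them at random to two sides.
\end{description}

The main change is in the sparse case. A vertex of $Z$ normally multiplies the work on each side by $3$, and the factor drops to $1$ on a side where the vertex has no neighbor. We observe that the factor drops to $2$ on a side where it has \emph{exactly one} neighbor, because the edge matrix has rank two. This alone lowers the base from $2.84$ to $2.7$, so three-way separators and matrix multiplication are not needed. Low rank of edge matrices is a known tool for problems parameterized by cutwidth~\cite{JN}, including \textsc{FVS}~\cite{BCHK}. Our contribution is to use it across the random separation.

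There are three smaller changes. First, the two \emph{Cut \& Count} dynamic programs of~\cite{GLPPS} become two short identities for the same kind of sum, so one algorithm serves all the problems. Second, a greedy deletion of $\ell/2$ vertices replaces the treewidth theorem of Kneis et al.~\cite{Kneis}. Third, one application of McDiarmid's inequality analyzes the separation. Apart from textbook facts on graphs and tree decompositions, the only results we quote are Lemmas~\ref{lem:sz} and~\ref{lem:mcd}.

\section{Preliminaries}

Graphs are simple, with $n$ vertices and $m$ edges. We write $\deg(S)=\sum_{v\in S}\deg(v)$, and $\cc(G)$ for the number of components. The cycle space of $G$ over $\F_2$ has dimension $\cyc(G)=m-n+\cc(G)$, and $G$ is an $\ell$-forest exactly when $\cyc(G)\le\ell$. A \emph{$D$-solution} is a solution $S$ with $\deg(S)\le D$.

Our algorithms verify a solution before returning it, so they have no false positives. It suffices to prove a constant success probability and a bound on the expected time. Repetition and Markov's inequality then give high success probability within the same worst-case $\Os$ bound.

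\begin{lemma}[Schwartz--Zippel~\cite{Schwartz,Zippel}]\label{lem:sz}
A nonzero polynomial of total degree at most $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.
\end{lemma}

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $f$ be a function of independent random variables such that changing the $i$-th variable changes $f$ by at most $\delta_i$. Then $\Pr[f\ge \mathbb{E}f+\lambda]\le\exp(-2\lambda^2/\sum_i\delta_i^2)$ for all $\lambda>0$.
\end{lemma}

We need two facts about graphs of treewidth at most $2$. The second is the usual separator argument, versions of which appear in~\cite{LN,GLPPS}. Recall that a decomposition of width at most $2$ can be found in polynomial time if one exists.

\begin{lemma}\label{lem:half}
In an $\ell$-forest $H$ one can find, in polynomial time, a set $Y$ of at most $\ell/2$ vertices with $\tw(H-Y)\le2$.
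\end{lemma}

\begin{proof}
As long as deleting some vertex lowers $\cyc$ by at least $2$, delete such a vertex. This happens at most $\ell/2$ times. Suppose that two distinct cycles $C,C'$ of the remaining graph meet. Then at some common vertex $v$ they do not use the same two edges. Each of $C$, $C'$ and $C\triangle C'$ contains an edge at $v$, so deleting $v$ lowers the dimension of the cycle space by at least $2$, a contradiction. Hence the remaining cycles are vertex-disjoint. Every block is a vertex, an edge or a cycle, and the treewidth is at most $2$.
\end{proof}

\begin{lemma}\label{lem:chop}
Let $H$ have treewidth at most $2$ and nonnegative vertex weights of total at most $D$, where $D\ge1$. In polynomial time one can find a set $X$ of at most $3\sqrt D$ vertices such that every component of $H-X$ weighs at most $\sqrt D$.
\end{lemma}

\begin{proof}
Root a tree decomposition of width at most $2$. While the remaining vertices weigh more than $\sqrt D$, choose a deepest node whose subtree contains remaining vertices of total weight more than $\sqrt D$. Add its bag to $X$ and discard all vertices that occur in its subtree. There are at most $\sqrt D$ rounds. The bag separates the other discarded vertices from the remaining ones and splits them into one group per child. By the choice of the node, each group weighs at most $\sqrt D$.
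\end{proof}

\paragraph{Three-state sums.}
Let $M$ be a symmetric matrix over a commutative ring, with rows and columns indexed by the \emph{states} $0,1,2$, such that
\begin{equation}\label{eq:rank}
M(2,s)=M(0,s)+M(1,s)\qquad\text{for every state }s.
\end{equation}
Given ring elements $w_v(s)$ for all vertices $v$ and states $s$, put
\[
\Phi(G)=\sum_{\sigma\in\{0,1,2\}^V}\ \prod_{v\in V}w_v(\sigma_v)\prod_{uv\in E}M(\sigma_u,\sigma_v).
\]
The weights $w$ are left out of the notation, since our evaluation algorithms work for all weights. In the applications, every ring element that arises is a polynomial in three variables whose degree and coefficient length are polynomial in $n$. Ring operations therefore take polynomial time.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\Phi$ is multiplicative over disjoint unions of graphs.
\item (Branching.) For $X\subseteq V$, evaluating $\Phi(G)$ reduces to $3^{|X|}$ successive evaluations of $\Phi(G-X)$ with modified weights.
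\item Given a tree decomposition of width $\tw$, one can evaluate $\Phi(G)$ in time $\Os(3^{\tw})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 is distributivity. For item~2, fix the states on $X$. The factors inside $X$ become constants, and the factor of an edge from $X$ to a vertex $u\notin X$ can be absorbed into $w_u$.

For item~3, store each factor as a table indexed by the states of some vertices in a common bag. Take a leaf bag. For each vertex $v$ that lies in no other bag, multiply all tables involving $v$ and sum over $\sigma_v$. The other vertices of the leaf bag lie in the neighboring bag, so we may drop the leaf and repeat. No table has more than $3^{\tw+1}$ entries.
\end{proof}

\section{Restricted Independent Almost Forest Deletion}\label{sec:riafd}

We first express the problem as a three-state sum. Iterative compression then gives item~1 of Theorem~\ref{thm:main}, and the dense and sparse cases give items~2 and~3.

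\subsection{\texorpdfstring{$3^{\tw}$}{3\^{}tw} Algorithm}

The next lemma is \emph{Cut \& Count}~\cite{CC} written as a formula. State $0$ means deleted, and states $1$ and $2$ are the two sides of the cut. Work over a field $\F$ of characteristic $2$, with indeterminates $p,q,y$ and $x_v,t_v$ for $v\in V$. Set
\[
M=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad
w_v(0)=[v\notin R]\,x_v\,p\,q^{\deg(v)},\qquad w_v(1)=1,\qquad w_v(2)=1+yt_v,
\]
where $[v\notin R]$ is $1$ if $v\notin R$ and $0$ otherwise. Condition~\eqref{eq:rank} holds because $1+1=0$.

\begin{lemma}\label{lem:forest}
A $D$-solution exists if and only if some monomial $p^iq^jy^h$ with
\begin{equation}\label{eq:test}
i\le k,\qquad j\le D,\qquad h\le \ell+(n-i)-(m-j)
\end{equation}
has a nonzero coefficient in $\Phi(G)$.
\end{lemma}

\begin{proof}
An assignment $\sigma$ contributes only if $S=\sigma^{-1}(0)$ is independent and avoids $R$, and $\sigma$ is constant on each component of $G-S$. In that case all edge factors are $1$. Summing over the independent sets $S\subseteq V\setminus R$, we get
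\[
\Phi(G)=\sum_S\ p^{|S|}q^{\deg(S)}\prod_{v\in S}x_v\prod_{C\text{ component of }G-S}\Bigl(1+\prod_{v\in C}(1+yt_v)\Bigr).
\]
In characteristic $2$, the factor of $C$ equals $y\sum_{v\in C}t_v$ plus higher powers of $y$. So the lowest power of $y$ in the term of $S$ is $y^{\cc(G-S)}$. Terms of different sets $S$ cannot cancel, because of the variables $x_v$. Finally, $S$ is independent, so $G-S$ has exactly $m-\deg(S)$ edges. Hence $G-S$ is an $\ell$-forest if and only if $\cc(G-S)\le\ell+(n-|S|)-(m-\deg(S))$.
\end{proof}

The coefficients in the lemma are polynomials of degree at most $n$ in the $x_v$ and $t_v$. Choose $\F$ with $4n^3\le|\F|<8n^3$ and substitute random elements for these variables. By Lemma~\ref{lem:sz}, a single evaluation of $\Phi(G)$ in $\F[p,q,y]$ then \emph{tests} whether a $D$-solution exists. The test errs only on yes-instances, with probability at most $1/(4n^2)$. Taking $D=2m$ and using Lemma~\ref{lem:basic}(3) proves Theorem~\ref{thm:tw} for \textsc{RIAFD}.

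\subsection{\texorpdfstring{$3^{k+\ell/2}$}{3\^{}(k+l/2)} Algorithm in Polynomial Space}

A \emph{$(k,D)$-modulator} of a graph $G$ is an independent set $Z$ with $|Z|\le k$, $\deg(Z)\le D$ and $\tw(G-Z)\le2$.

\begin{lemma}\label{lem:compress}
Suppose that $\Phi$ can be evaluated in expected time $\Os(T(k,D))$ on every graph given with a $(k,D)$-modulator. Then a $D$-solution, if there is one, can be found with probability at least $1/2$ in expected time $\Os(3^{\ell/2}\,T(k,D))$. The space is polynomial if it is polynomial for the evaluation.
\end{lemma}

\begin{proof}
Order the vertices arbitrarily and let $G_i=G[\{v_1,\dots,v_i\}]$. A $D$-solution of $G$ restricts to a $D$-solution of every $G_i$. We compute one for each $i$ in turn, starting with the empty set for $G_0$.

Let $Z$ be a $D$-solution of $G_{i-1}$, and apply Lemma~\ref{lem:half} to $G_{i-1}-Z$ to obtain $Y$. Then $Z$ is a $(k,D)$-modulator of $G_i-(Y\cup\{v_i\})$. By branching on $Y\cup\{v_i\}$ we can evaluate $\Phi(G_i)$, for any weights, within the stated time. So we can test whether $G_i$ has a $D$-solution that avoids any given set.

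Start from the forbidden set $R\cap V(G_i)$. Go through the vertices of $G_i$, and forbid each one if the test says that a $D$-solution still exists afterwards. If no test errs, some $D$-solution $S$ avoids the final forbidden set. Every vertex outside $S$ was forbidden in its turn, so $S$ is exactly the set of vertices left over. We check the leftover set and give up if it is not a $D$-solution. There are at most $n^2$ tests in all, each over the field chosen for $G$, so none errs with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Branching on the modulator leaves a graph of treewidth at most $2$. By Lemma~\ref{lem:basic} we may therefore take $T(k,D)=3^k$, in polynomial space. Apply Lemma~\ref{lem:compress} with $D=2m$.
\end{proof}

\subsection{Improving the Dependence on \texorpdfstring{$k$}{k}}

Fix a target base $c>2$ and define the threshold
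\[
D_k=\frac{2(c-1)k+2\ell}{c-2}.
\]

\subsubsection{Dense Case}

To \emph{clean} an instance, repeatedly delete vertices of degree at most $1$. This preserves yes-instances, and every solution of the cleaned instance solves the original one. A \emph{sampling step} on a clean instance does the following.
\begin{enumerate}
\item Choose a vertex $v$ with probability proportional to $\omega(v)=\deg(v)-2$. Abort if all these numbers are zero or if $v\in R$.
\item Add the neighbors of $v$ to $R$, delete $v$, decrease $k$ by one, and clean.
\end{enumerate}
Any solution of the new instance, together with $v$, solves the old one. If $v$ belongs to a solution of the old instance, then the new instance is a yes-instance.

\begin{lemma}\label{lem:dense}
Consider a clean yes-instance with budget $k$. Let $\pi_j$ be the probability that $j$ sampling steps lead, without aborting, to an instance that has a $D_{k-j}$-solution. Then $\sum_{j=0}^kc^j\pi_j\ge1$.
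\end{lemma}

\begin{proof}
We use induction on $k$. If a $D_k$-solution exists, then $\pi_0=1$. This covers $k=0$, where the solution is empty. Otherwise take any solution $S$, so that $\deg(S)>D_k$. The graph $G-S$ has at most $|V\setminus S|+\ell$ edges, which gives
\[
\omega(V\setminus S)\le\deg(S)+2|E(G-S)|-2|V\setminus S|\le\deg(S)+2\ell .
\]
The inequality $\deg(S)>D_k$ rearranges to $\deg(S)+2\ell<(c-1)(\deg(S)-2k)$, and the right side is at most $(c-1)\,\omega(S)$. So the first step chooses a vertex of $S$ with probability more than $1/c$. Each such choice gives a clean yes-instance with budget $k-1$, whose own sum is at least $1$ by induction. Thus $\sum_{j\ge1}c^j\pi_j\ge c\cdot\frac1c\cdot1$.
\end{proof}

\subsubsection{Sparse Case}

Let $Z$ be a $(k,D)$-modulator of $G$, where we may assume $D\ge1$. Fix a constant $\gamma\in[0,1/2]$. The \emph{cost} of a set $A\subseteq V\setminus Z$ is
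\[
f(A)=\sum_{z\in Z}\varphi\bigl(|N(z)\cap A|\bigr),\qquad\text{where }\varphi(0)=0,\quad\varphi(1)=1-\gamma,\quad\varphi(i)=1\text{ for }i\ge2.
\]

\begin{lemma}\label{lem:sep}
In expected polynomial time one can partition $V\setminus Z$ into sets $A,B,X$ such that no edge joins $A$ to $B$, $|X|\le3\sqrt D$, and
\[
f(A),\,f(B)\le\sum_{z\in Z}g(\deg(z))+\OO(D^{3/4}),\qquad\text{where }g(d)=1-(1+\gamma d)2^{-d}.
\]
\end{lemma}

\begin{proof}
Weight each vertex of $G-Z$ by its number of neighbors in $Z$, and take $X$ from Lemma~\ref{lem:chop}. Put each component of $G-Z-X$ into $A$ or $B$ by an independent fair coin.

Consider $z\in Z$ of degree $d$. Suppose that $r$ components contain a neighbor of $z$, and that $s$ of them contain exactly one. Then $z$ has no neighbor in $A$ with probability $2^{-r}$, and exactly one with probability $s2^{-r}$. Its expected contribution to $f(A)$ is therefore $1-(1+\gamma s)2^{-r}$. Put $e=d-r\ge0$. From $d\ge2r-s$ we get $d\le s+2e$, and so
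\[
1+\gamma d\le1+\gamma s+e\le(1+\gamma s)(1+e)\le(1+\gamma s)2^{e}.
\]
Hence the expected contribution is at most $g(d)$.

Moving one component to the other side changes $f(A)$ by at most the weight of that component. The squares of these weights sum to at most $\sqrt D\cdot D$. By Lemma~\ref{lem:mcd}, $f(A)$ exceeds its mean by more than $D^{3/4}$ with probability at most $\exp(-2)<1/4$, and the same is true of $f(B)$. We repeat the coin flips until both costs are within the bound.
\end{proof}

\begin{lemma}\label{lem:sparse}
Given a $(k,D)$-modulator $Z$ of $G$, one can evaluate $\Phi(G)$ in expected time
\begin{enumerate}
\item $\Os\bigl(3^{(26k+D)/32+\OO(D^{3/4})}\bigr)$ and polynomial space;
\item $\Os\bigl(3^{0.582k+0.066D+\OO(D^{3/4})}\bigr)$ and exponential space.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sep}, with $\gamma=0$ for item~1 and $\gamma=1-\log_32$ for item~2. Branch on $X$, at a cost of a factor $3^{3\sqrt D}$. We may now assume that $V=Z\cup A\cup B$. We show in both cases that $\Phi(G)$ can be evaluated in time $\Os(3^{f(A)}+3^{f(B)})$, and then bound $g$ by a linear function.

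\medskip\noindent\textbf{Item 1.}
Let $Z_A$ and $Z_B$ be the sets of vertices of $Z$ with a neighbor in $A$ and in $B$, respectively. Then $f(A)=|Z_A|$ and $f(B)=|Z_B|$. Branch on $Z_A\cap Z_B$. Since $Z$ is independent, what remains is the disjoint union of $G[A\cup(Z_A\setminus Z_B)]$, $G[B\cup(Z_B\setminus Z_A)]$ and isolated vertices. Evaluate the two parts separately, each by branching on its vertices in $Z$. This takes $\Os(3^{|Z_A|}+3^{|Z_B|})$ time and polynomial space.

For every integer $d\ge0$ we have $g(d)=1-2^{-d}\le(26+d)/32$. This is immediate for $d\ge6$ and checked directly for $d\le5$. Summing over $Z$ gives item~1.

\medskip\noindent\textbf{Item 2.}
Let $a_z=\min\{3,\,1+|N(z)\cap A|\}$ and $b_z=\min\{3,\,1+|N(z)\cap B|\}$. By the choice of $\gamma$, we have $\prod_za_z=3^{f(A)}$ and $\prod_zb_z=3^{f(B)}$. For $\sigma\in\{0,1,2\}^Z$ define
\[
P_A(\sigma)=\sum_{\tau\in\{0,1,2\}^A}\ \prod_{u\in A}w_u(\tau_u)\prod_{uv\in E(G[A])}M(\tau_u,\tau_v)\prod_{z\in Z}\Bigl(\prod_{u\in N(z)\cap A}M(\sigma_z,\tau_u)\Bigr),
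\]
and define $P_B$ likewise. Then
\[
\Phi(G)=\sum_{\sigma}P_A(\sigma)\,P_B(\sigma)\prod_{z\in Z}w_z(\sigma_z).
\]
Each value $P_A(\sigma)$ is a three-state sum on $G[A]$, which has treewidth at most $2$, so it takes polynomial time to compute. We compute only the values with $\sigma_z<a_z$ for all $z$. They form a vector $Q_A$ of length $\prod_za_z$. Define $Q_B$ in the same way.

These values determine all the others. Let
\[
U_1=\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad
U_2=\begin{pmatrix}1&0\\0&1\\1&1\end{pmatrix},\qquad
U_3=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
For fixed $\tau$, view the bracketed factor of $z$ in $P_A$ as a vector indexed by $\sigma_z$. It is constant if $a_z=1$, and it is a column of $M$ if $a_z=2$. By~\eqref{eq:rank}, in every case it equals $U_{a_z}$ times the vector of its first $a_z$ entries. Taking the Kronecker product over $z$ and summing over $\tau$ gives $P_A=(\bigotimes_zU_{a_z})\,Q_A$, and similarly $P_B=(\bigotimes_zU_{b_z})\,Q_B$. Therefore
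\[
\Phi(G)=Q_A^{\mathsf T}\Bigl(\bigotimes_{z\in Z}K_z\Bigr)Q_B,\qquad\text{where }K_z=U_{a_z}^{\mathsf T}\operatorname{diag}(w_z)\,U_{b_z}.
\]
As in Yates's algorithm~\cite{Yates}, apply the matrices $K_z$ to $Q_B$ one coordinate at a time. The matrix $K_z$ has size $a_z\times b_z$. Applying it takes a constant number of ring operations per entry and multiplies the length of the vector by $a_z/b_z$. Apply those with $a_z\le b_z$ first. The length then falls from $\prod_zb_z$ and afterwards rises to $\prod_za_z$, so the time is $\Os(3^{f(A)}+3^{f(B)})$.

It remains to check that $g(d)\le0.582+0.066d$ for all integers $d\ge0$. For $d\ge7$ the right side exceeds $1$. For smaller $d$, the bound $\gamma>0.369$ gives
\[
\begin{array}{c|ccccccc}
d&0&1&2&3&4&5&6\\\hline
g(d)\le&0&0.316&0.566&0.737&0.846&0.912&0.950\\
0.582+0.066d&0.582&0.648&0.714&0.780&0.846&0.912&0.978
\end{array}
\]
Summing over $Z$ gives item~2.
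\end{proof}

\subsubsection{Algorithms for \textsc{RIAFD}}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm.} Clean the instance. For each $j=0,\dots,k$, make $\lceil c^j\rceil$ independent trials, each starting from the cleaned instance:
\begin{enumerate}
\item Perform $j$ sampling steps.
\item Search the resulting instance for a $D_{k-j}$-solution, using Lemmas~\ref{lem:compress} and~\ref{lem:sparse}.
\item If one is found, return it together with the $j$ sampled vertices.
\end{enumerate}
If every trial fails, report that there is no solution.}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
On a yes-instance, a trial with $j$ steps succeeds with probability at least $\pi_j/2$. By Lemma~\ref{lem:dense}, all trials fail with probability at most $\exp(-\frac12\sum_jc^j\pi_j)\le\exp(-\frac12)$.

We now bound the time of one search with remaining budget $\kappa=k-j$. For item~2, take $c=2.84$, so that $D_\kappa=(92\kappa+50\ell)/21$, and use Lemma~\ref{lem:sparse}(1). For item~3, take $c=2.7$, so that $D_\kappa=(34\kappa+20\ell)/7$, and use Lemma~\ref{lem:sparse}(2). Up to $o(\kappa+\ell)$, the exponents of $3$ in the two running times are
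\begin{align*}
\frac{26\kappa+D_\kappa}{32}+\frac{\ell}{2}&\le0.9495\,\kappa+0.5745\,\ell,\\
0.582\,\kappa+0.066\,D_\kappa+\frac{\ell}{2}&\le0.903\,\kappa+0.689\,\ell .
\end{align*}
We have
\[
3^{0.9495}<2.84,\qquad3^{0.5745}<1.88,\qquad3^{0.903}<2.7,\qquad3^{0.689}<2.14,
\]
and these strict inequalities absorb the term $o(\kappa+\ell)$. So one search takes expected time $\Os(c^{k-j}\beta^\ell)$, with $\beta=1.88$ and $\beta=2.14$ respectively. Multiplying by $\lceil c^j\rceil$ and summing over $j$ gives $\Os(c^k\beta^\ell)$. The trials run one after another, so item~2 uses polynomial space.
\end{proof}

\section{Pseudoforest Deletion}

Subdivide every edge and put the new vertices into $R$, as before. A \emph{solution} is now an independent set $S\subseteq V\setminus R$ with $|S|\le k$ such that $G-S$ is a pseudoforest. Set $\ell=0$. All we need is a replacement for Lemma~\ref{lem:forest}.

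We use the standard fact that a graph is a pseudoforest if and only if it has an orientation with all in-degrees at most $1$. Such an orientation shows that no component has more edges than vertices. Conversely, in each component orient the cycle cyclically and all other edges away from it, or orient all edges away from a root if there is no cycle.

Work over $\mathbb Z[p,q,y]$ and set
\[
M=\begin{pmatrix}0&1&1\\1&0&1\\1&1&2\end{pmatrix},\qquad
w_v(0)=[v\notin R]\,p\,q^{\deg(v)},\qquad w_v(1)=y-1,\qquad w_v(2)=1.
\]
This matrix also satisfies~\eqref{eq:rank}.

\begin{lemma}\label{lem:pseudo}
A $D$-solution exists if and only if some monomial $p^iq^jy^h$ satisfying~\eqref{eq:test} with $\ell=0$ has a nonzero coefficient in $\Phi(G)$.
\end{lemma}

\begin{proof}
Again $S=\sigma^{-1}(0)$ must be independent and avoid $R$, and the edges that meet $S$ have factor $1$. An edge $uv$ of $G-S$ has factor $(\sigma_u-1)+(\sigma_v-1)$. Expanding the product of these factors chooses an endpoint of each edge, which we take as its head. For a fixed orientation, the sum over $\sigma_v\in\{1,2\}$ at a vertex of in-degree $d$ is $(y-1)\,0^d+1$. This equals $y$ if $d=0$ and $1$ otherwise. Calling a vertex of in-degree $0$ a \emph{source}, we obtain
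\[
\Phi(G)=\sum_Sp^{|S|}q^{\deg(S)}\sum_{\text{orientations of }G-S}y^{\text{number of sources}},
\]
a sum without cancellation. The graph $G-S$ has $n-|S|$ vertices and $m-\deg(S)$ edges. Every orientation of it therefore has at least $(n-|S|)-(m-\deg(S))$ sources, with equality exactly when all in-degrees are at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo} and of the rest of Theorem~\ref{thm:tw}]
Besides the test of Lemma~\ref{lem:forest}, Section~\ref{sec:riafd} uses only three properties of $\ell$-forests:
\begin{enumerate}
\item They are closed under taking subgraphs and under adding a vertex of degree at most $1$.
\item Their number of edges exceeds their number of vertices by at most $\ell$.
\item They satisfy Lemma~\ref{lem:half}.
\end{enumerate}
Pseudoforests have all three properties with $\ell=0$, the last because their treewidth is at most $2$. With Lemma~\ref{lem:pseudo} as the test, the algorithms of Theorem~\ref{thm:main}(2) and (3) thus prove Theorem~\ref{thm:pseudo}.

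Subdividing edges turns a decomposition of width $\tw$ into one of width at most $\max\{\tw,2\}$. Lemma~\ref{lem:pseudo} with $D=2m$ and Lemma~\ref{lem:basic}(3) now complete the proof of Theorem~\ref{thm:tw}.
\end{proof}

\section{Conclusion}

The bounds of Gowda et al.\ follow from one sampling rule, one random two-way separation, and the linear relation~\eqref{eq:rank}. The same argument solves \textsc{Pseudoforest Deletion} in time $\Os(2.7^k)$. Exponential space is used only for the vectors in the proof of Lemma~\ref{lem:sparse}(2). Is there an equally elementary algorithm that reaches the base $2.7$ in polynomial space? The test for pseudoforests is deterministic, which may also help with the question from~\cite{GLPPS} of finding a deterministic algorithm for that problem with base below $3$.

\end{document}
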